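\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\K}{\mathcal K}

\begin{document}

\title[Sharp Dirac bounds on static horizons]{Sharp bounds for the Dirac operator on every horizon of a static vacuum with positive cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On each horizon of an $(n+1)$-dimensional static vacuum with cosmological constant $\Lambda>0$, we show that the eigenvalues of the Dirac operator have absolute value at least $\frac{n-1}{2}\sqrt{\Lambda/n}$, with equality only for the de Sitter spacetime. This removes the ratio of surface gravities from an estimate of Hijazi, Montiel and Raulot, and only the horizon is required to be spin. We also find the optimal bound in terms of the normalized surface gravity of the horizon. It is attained on both horizons of every Schwarzschild--de Sitter and Nariai solution, and we classify the equality cases. These results come from a sharp estimate for the stability operator of each horizon, which involves no spin structure.
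\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge 3$. The static Lorentzian metric $-V^2dt^2+g$ on $\mathbb R\times\Omega$, where $\dim\Omega=n$, is Einstein with constant $\Lambda$ exactly when
\begin{equation}\label{static}
\nabla^2V=V(\Ric-\Lambda g),\qquad \Delta V=-\Lambda V .
\end{equation}
Here $\nabla^2$ is the Hessian and $\Delta$ is its trace. We take $\Lambda>0$. A solution $(\Omega,g,V)$ is a \emph{positive static triple} if $\Omega$ is the interior of a compact connected manifold $\overline\Omega$ with boundary $\Sigma$, if $g$ and $V$ are smooth on $\overline\Omega$, and if $V>0$ in $\Omega$ and $V=0$ on $\Sigma$. The scalar curvature of $g$ is then $(n-1)\Lambda$. The components $\Sigma_1,\dots,\Sigma_k$ of $\Sigma$ are called the \emph{horizons}. They are totally geodesic, and $|\nabla V|$ is a positive constant $\kappa_\alpha$ on $\Sigma_\alpha$, its \emph{surface gravity} (see \cite[Section 2]{A}). The \emph{normalized surface gravity}
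$$
\hat\kappa_\alpha=\sqrt{\frac n\Lambda}\;\frac{\kappa_\alpha}{\max V}
$$
does not change when $g$ or $V$ is rescaled.

We describe the basic examples for $\Lambda=n$. The \emph{de Sitter} triple is the unit hemisphere, with $V$ the height function. Next, let $(F,g_F)$ be a closed connected $(n-1)$-manifold with $\Ric_F=(n-2)g_F$. The \emph{Schwarzschild--de Sitter} triples with fibre $F$ are
$$
g=\frac{d\varrho^2}{f(\varrho)}+\varrho^2g_F,\qquad V=\sqrt{f(\varrho)},\qquad f(\varrho)=1-\varrho^2-2m\varrho^{2-n},
$$
where $m>0$ is such that $f$ has two positive zeros, and $\varrho$ runs between them. The \emph{Nariai} triple with fibre $F$ is
$$
g=dt^2+\tfrac{n-2}{n}\,g_F,\qquad V=\sin(\sqrt n\,t),\qquad 0\le t\le \pi/\sqrt n .
$$
By a \emph{model triple} we mean, up to rescaling $g$ and $V$, one of these examples or the quotient of a Nariai triple by a free isometric involution which exchanges its two horizons.

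Each horizon of these examples has metric $r^2g_F$ for some radius $r\in(0,1]$, and every such radius occurs. The value $r=1$ gives de Sitter and $r^2=\frac{n-2}{n}$ gives Nariai. Otherwise $2m=r^{n-2}(1-r^2)$. The normalized surface gravity of the horizon is $\K(r)$, where
\begin{equation}\label{K}
\K(r)^2=\frac{(n-2)(\xi-1)^2}{n-2+2\xi-n\,\xi^{2/n}},\qquad \xi=\frac{n-2}{2}\Big(\frac1{r^2}-1\Big),
\end{equation}
the quotient being read as $n$ when $\xi=1$. Taylor's formula at $\xi=1$ gives
$$
\K(r)^{-2}=\frac2n\int_0^1(1-s)(1-s+s\xi)^{\frac2n-2}\,ds,
$$
so $\K$ is a decreasing bijection from $(0,1]$ onto $[1,\infty)$. We attach to each horizon of an arbitrary positive static triple the \emph{comparison radius}
\begin{equation}\label{radius}
r_\alpha=\K^{-1}\big(\max\{\hat\kappa_\alpha,1\}\big)\in(0,1].
\end{equation}

There are many other triples. Gibbons, Hartnoll and Pope \cite{GHP} found examples with connected boundary for $4\le n\le 8$. For $n=3$, solutions with several black holes were found numerically in \cite{DGSW}, and have recently been constructed by LeFloch and Rozoy \cite{LR} and by McCormick \cite{Mc}. It is therefore natural to look for restrictions on a single horizon which hold whatever the other horizons may be.

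The classical restrictions, due to Boucher, Gibbons and Horowitz \cite{BGH}, Shen \cite{Sh} and Chru\'sciel \cite{C}, concern a weighted sum over all the horizons. Hijazi, Montiel and Raulot \cite{HMR} obtained a bound on each of them. They proved that, if $\Omega$ is spin, the eigenvalues of the Dirac operator of $\Sigma_\alpha$ satisfy
\begin{equation}\label{HMR}
|\lambda|\ge\frac{n-1}{2}\sqrt{\frac\Lambda n}\;\frac{\kappa_\alpha}{\kappa_{\max}},\qquad \kappa_{\max}=\max_\beta\kappa_\beta ,
\end{equation}
with equality only for de Sitter. This gives the de Sitter value only when $\kappa_\alpha=\kappa_{\max}$. On a cosmological horizon surrounding small black holes, the right-hand side tends to zero with their masses.

More is known on a horizon of largest surface gravity. Its scalar curvature is pointwise at least that of the de Sitter horizon \cite[Section 2]{A}. Borghini and Mazzieri \cite{BM1,BM2} considered a horizon whose surface gravity is the largest in its component of $\overline\Omega\setminus\{V=\max V\}$. They showed that $\hat\kappa_\alpha\ge1$ for such a horizon, and that its mean scalar curvature is at least that of the model horizon of radius $r_\alpha$. These results rest on the maximum principle for $|\nabla V|^2$, which gives no control of the remaining horizons. Such horizons do occur: in the solutions of \cite[Theorem B]{Mc}, the maximum set of $V$ does not separate the horizons.

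Our main result applies to every horizon.

\begin{theorem}\label{main}
Let $(\Omega,g,V)$ be an $n$-dimensional positive static triple with cosmological constant $\Lambda>0$, and let $\Sigma_\alpha$ be a horizon endowed with any spin structure. Then each eigenvalue $\lambda$ of the Dirac operator of $\Sigma_\alpha$ satisfies
\begin{equation}\label{dirac}
|\lambda|\ \ge\ \frac{n-1}{2\,r_\alpha}\sqrt{\frac\Lambda n}\ \ge\ \frac{n-1}{2}\sqrt{\frac\Lambda n}.
\end{equation}
Some eigenvalue gives equality in the first inequality if and only if $(\Omega,g,V)$ is a model triple and $\Sigma_\alpha$ carries a non-trivial real Killing spinor. The value $\frac{n-1}{2}\sqrt{\Lambda/n}$ is attained only by the de Sitter triple.
\end{theorem}

Thus the factor $\kappa_\alpha/\kappa_{\max}$ in \eqref{HMR} can be deleted, and $\Omega$ need not be spin. The models with $F=\mathbb S^{n-1}$ show that \eqref{dirac} is optimal for every $n$ and every value $\hat\kappa_\alpha\ge1$. The same factor disappears from the uniqueness theorem \cite[Theorem 2]{HMR}, which we obtain in the following form.

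\begin{theorem}\label{uniqueness}
Let $(\Omega,g,V)$ be a positive static triple. Suppose that some horizon $\Sigma_\alpha$ is spin and admits a $1$-Lipschitz map of non-zero degree onto the round $(n-1)$-sphere of radius $r$. Then $r\le r_\alpha\sqrt{n/\Lambda}$, and equality forces $(\Omega,g,V)$ to be a model triple with round spherical horizons. In particular, if one horizon is a sphere whose metric dominates the round metric of radius $\sqrt{n/\Lambda}$, then the triple is de Sitter.
\end{theorem}

Both theorems follow from a statement without spinors. We write $\Delta_\alpha$ and $R_\alpha$ for the Laplacian and the scalar curvature of $\Sigma_\alpha$.

\begin{theorem}\label{scalar}
On every horizon $\Sigma_\alpha$ of a positive static triple, the lowest eigenvalue of $-2\Delta_\alpha+R_\alpha$ is at least
$$
\frac{(n-1)(n-2)}{r_\alpha^2}\,\frac\Lambda n .
$$
Equality holds if and only if the triple is a model triple.
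\end{theorem}

In particular, every horizon has positive Yamabe type, in all dimensions. For $n=3$ this topological consequence is due to Ambrozio \cite{A}.

The proof of \eqref{HMR} modifies the Fermat metric $V^{-2}g$ so as to make its scalar curvature non-negative. We work instead with geodesics of a modified Fermat metric. They start from a small displacement of the horizon along the first eigenfunction of its stability operator. When $r_\alpha=1$ the Fermat metric itself suffices, and we use Brendle's proof of the Heintze--Karcher inequality \cite{Br} (see also \cite{BF}). That inequality was applied near a cosmological horizon by Wang and Wang \cite{WW}. When $r_\alpha<1$ we compare with the model having the same normalized surface gravity, an idea taken from \cite{BM1,BM2}. The new ingredient is an explicit conformal factor for which the Riccati equation along these geodesics becomes a perfect square (Lemma \ref{square}). This yields a Laplacian comparison which does not involve the other horizons.

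We leave two questions open. We do not know whether a horizon with $\hat\kappa_\alpha<1$ can exist; on such a horizon the inequality $|\lambda|\ge\frac{n-1}2\sqrt{\Lambda/n}$ holds and is strict. Nor do we know whether the bound of Theorem \ref{scalar} holds pointwise for $R_\alpha$ on every horizon.

\section{Geometry of the Fermat metric and of its modifications}

From now on we rescale so that $\Lambda=n$ and $\max V=1$. We fix a horizon $\Sigma_\alpha$ and write $\kappa=\kappa_\alpha=\hat\kappa_\alpha$. Let $N$ be its inner unit normal and let $\rho$ be the distance to it. By the Gauss equation, the stability operator of $\Sigma_\alpha$ is
$$
J=-\Delta_\alpha-\Ric(N,N)=\tfrac12\big(-2\Delta_\alpha+R_\alpha-n(n-1)\big).
$$
Let $\mu=\mu_\alpha$ be its lowest eigenvalue, with eigenfunction $u>0$. Theorem \ref{scalar} asserts that $\mu\ge\bar\mu(r_\alpha)$, where
$$
\bar\mu(r)=\frac{(n-1)(n-2)}{2r^2}-\frac{n(n-1)}2=(n-1)(\xi-1)
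$$
and $\xi$ is as in \eqref{K}. Note that $\bar\mu(1)=-(n-1)$.

For a hypersurface with unit normal $\nu$, we write $A=\nabla\nu$, $H=\operatorname{tr}A$ and $p=\nu(V)$. For small $\eps>0$, let
$$
S_\eps=\{\exp_y(\eps u(y)N):y\in\Sigma_\alpha\},
$$
and let $\Omega_\eps$ be $\Omega$ with the open collar between $\Sigma_\alpha$ and $S_\eps$ removed. We orient $S_\eps$ by the normal pointing into $\Omega_\eps$. On $S_\eps$ we have $H=\eps Ju+O(\eps^2)$ and $V=\eps\kappa u+O(\eps^2)$. Hence
\begin{equation}\label{initial}
\frac HV=\frac\mu\kappa+O(\eps),\qquad p=\kappa+O(\eps)\qquad\text{on }S_\eps .
\end{equation}

Given a positive function $\psi$ of one variable $v$, put
$$
\omega=\frac{\psi(v)}{v},\qquad a=\frac{\psi'}{\psi}.
$$
On $\Omega$, functions of $v$ are always evaluated at $v=V$, and a prime denotes $d/dv$. We study the metrics $\omega^2g$; the Fermat metric is the case $\psi=1$. We also use the operator $L\phi=\Delta\phi+V^{-1}\langle\nabla V,\nabla\phi\rangle$.

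\begin{lemma}\label{riccati}
Suppose that $\psi$ is smooth, and let $d$ be a smooth function with $|\nabla d|=\omega$ on an open subset of $\Omega$. Orient the level sets of $d$ by $\nu=\nabla d/\omega$, and put $Y=H+ap$. Then $Ld=\omega Y$ and
\begin{equation}\label{evolution}
\nu(Y)=-|A|^2-nVa-\Big(a-\frac1V\Big)Hp+a'p^2+\frac{(va)'}{V}\,|\nabla^\top V|^2,
\end{equation}
where $\nabla^\top$ is the gradient along the level sets.
\end{lemma}

\begin{proof}
Put $\gamma=\omega'/\omega=a-1/v$. Then $\Delta d=\dv(\omega\nu)=\omega(H+\gamma p)$, which gives $Ld=\omega Y$. The level sets move with normal speed $1/\omega$, so $\nabla_\nu\nu=\gamma\nabla^\top V$ and
\begin{align*}
\nu(H)&=-\omega\,\Delta^\top(1/\omega)-|A|^2-\Ric(\nu,\nu)\\
&=\gamma\,\Delta^\top V+(\gamma'-\gamma^2)|\nabla^\top V|^2-|A|^2-\Ric(\nu,\nu).
\end{align*}
Write $V_{\nu\nu}=\nabla^2V(\nu,\nu)$. By \eqref{static}, we have $\Delta^\top V=-nV-V_{\nu\nu}-Hp$ and $\Ric(\nu,\nu)=n+V_{\nu\nu}/V$. Therefore
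$$
\nu(H)=-|A|^2-nVa-aV_{\nu\nu}-\gamma Hp+(\gamma'-\gamma^2)|\nabla^\top V|^2 .
$$
On the other hand, $\nu(ap)=a'p^2+aV_{\nu\nu}+a\gamma|\nabla^\top V|^2$. In the sum the terms in $V_{\nu\nu}$ cancel, and $\gamma'-\gamma^2+a\gamma=(va)'/v$.
\end{proof}

For the Fermat metric, \eqref{evolution} reduces to the identity used in \cite{Br},
\begin{equation}\label{fermat}
\nu(H/V)=-|A|^2/V .
\end{equation}
It already gives the de Sitter bound.

\begin{proposition}\label{flux}
We have
$$
\mu\ \ge\ -(n-1)\,\frac{\kappa_\alpha|\Sigma_\alpha|}{\sum_\beta\kappa_\beta|\Sigma_\beta|}\ \ge\ -(n-1),
$$
and $\mu=-(n-1)$ only for the de Sitter triple.
\end{proposition}

\begin{proof}
We may assume that $\mu<0$. By \eqref{initial}, $H/V\le-(n-1)/\tau_\eps$ on $S_\eps$, where $\tau_\eps\to(n-1)\kappa/|\mu|$ as $\eps\to0$. The Fermat metric is complete on $\Omega_\eps$. Up to a null set, $\Omega_\eps$ is therefore swept out by the Fermat geodesics normal to $S_\eps$, each taken up to its cut point.

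Parametrize such a geodesic by $\tau=\int V\,ds$, where $s$ is the arc length of $g$. By \eqref{fermat},
$$
\frac{d}{d\tau}\frac HV\le-\frac1{n-1}\Big(\frac HV\Big)^2 .
$$
Hence $\tau<\tau_\eps$ before the cut point, and $H/V\le-(n-1)/(\tau_\eps-\tau)$. Let $j\,dS_\eps$ be the area element of the level sets of the Fermat distance to $S_\eps$. Then $\partial_\tau\log j=H/V$, so $j\le(1-\tau/\tau_\eps)^{n-1}$. Since $V\,d\mathrm{vol}_g=j\,d\tau\,dS_\eps$, we obtain $n\int_{\Omega_\eps}V\le\tau_\eps|S_\eps|$. Now let $\eps\to0$ and use
$$
n\int_\Omega V=-\int_\Omega\Delta V=\sum_\beta\kappa_\beta|\Sigma_\beta| .
$$
This proves the inequalities.

Suppose that $\mu=-(n-1)$. Then $\Sigma=\Sigma_\alpha$, and we conclude by the classical argument of \cite{Sh,C}. Put $E=\Ric-(n-1)g$ and $\Phi=|\nabla V|^2+V^2$. The tensor $E$ is trace free and divergence free, so \eqref{static} gives
$$
\nabla\Phi=2V\,E(\nabla V),\qquad \dv\big(E(\nabla V)\big)=V|E|^2 .
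$$
By the maximum principle, $\Phi\le\kappa^2$. Since $\Phi=\kappa^2$ on $\Sigma$, the first identity forces $E(N,N)\le0$ there. The operator $J+(n-1)=-\Delta_\alpha-E(N,N)$ has lowest eigenvalue zero, so $E(N,N)\equiv0$. Integrating the second identity, we find $E=0$, that is, $\nabla^2V=-Vg$. By Reilly's version of Obata's theorem \cite{Re}, $\overline\Omega$ is the unit hemisphere.
\end{proof}

In the rest of this section we assume that $\kappa>1$, so that $r=r_\alpha<1$. Consider a Schwarzschild--de Sitter or Nariai triple with a horizon of radius $r$, normalized so that its lapse has maximum $1$. If $t$ is the distance to that horizon, the metric is $dt^2+\varphi(t)^2g_F$ and the lapse is $v(t)$, for $0\le t\le t_1$. The function $v$ increases from $0$ to $1$ on an interval $[0,t_0]$. On that interval we regard
$$
P=\dot v,\qquad Q=\frac{\dot\varphi}{\varphi\,v}
$$
as functions of $v$. They are continuous on $[0,1]$ and smooth on $[0,1)$. Moreover $P>0$ on $[0,1)$, and $\int_0^1dv/P=t_0<\infty$.

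For Nariai, $Q=0$. Otherwise $Q=\pm\sqrt{\max f}/\varphi$ and $QP=f'(\varphi)/(2\varphi)$, that is, $1+QP=(n-2)m\varphi^{-n}$. In all cases $Q$ has constant sign, $QP>-1$, and
\begin{equation}\label{data}
P(0)=\kappa,\qquad (n-1)\,Q(0)\,\kappa=\bar\mu(r).
\end{equation}
These expressions and the equation $\Delta v=-nv$ of the model give
\begin{equation}\label{ode}
\begin{gathered}
PP'=-nv-(n-1)QPv,\qquad PQ'=-Q^2v,\\
P\,(QP)'=-nQv\,(1+QP).
\end{gathered}
\end{equation}

We now choose the conformal factor. Let $\theta=1$ if $Q\le0$, and $\theta=n-1$ if $Q>0$. Then $q=n+\theta QP\ge n-1$, and we set
\begin{equation}\label{choice}
a=-\frac{(n-1)Q^2v}{q},\qquad \psi=\exp\int_0^va,\qquad B=(n-1)Qv+aP .
\end{equation}
The functions $a/v$ and $B/v$ are bounded, and $\psi$ is continuous and positive on $[0,1]$. The function $B$ is the value of $Y$ on the level sets of $t$ in the model. The first equation in \eqref{ode} becomes
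\begin{equation}\label{odeP}
PP'+nv+BP-aP^2=0 .
\end{equation}

\begin{lemma}\label{square}
On $(0,1)$ we have $(va)'\le0$. Moreover, there is a function $G\ge0$ of $v$ such that, for every real number $p$,
\begin{multline}\label{quadratic}
-\frac{(B-ap)^2}{n-1}-nva-\Big(a-\frac1v\Big)(B-ap)\,p+a'p^2-B'p\\
=-G\,(p-P)^2 .
\end{multline}
\end{lemma}

\begin{proof}
From \eqref{ode} we compute
\begin{equation}\label{av}
\Big(\frac av\Big)'=-\frac{(n-1)Q^3v}{Pq^2}\Big(n(\theta-2)+(n-2)\theta\,QP\Big).
\end{equation}
If $\theta=1$, then $Q$ and the last factor are both non-positive. If $\theta=n-1\ge2$, they are both non-negative. Hence $(a/v)'\le0$, and $(va)'=2a+v^2(a/v)'\le0$. For the same reason,
$$
G=\frac{(n-1)Q^3v^2}{Pq^2}\Big(n(\theta-2)+(\theta-1)^2QP\Big)\ge0 .
$$

The left-hand side of \eqref{quadratic} is a polynomial in $p$ of degree at most two. The coefficient of $p^2$ is $v(a/v)'+\frac{n-2}{n-1}a^2$. This equals $-G$, by \eqref{av} and because $(n-2)(\theta-1)=(\theta-1)^2$ for both values of $\theta$. Since $B=(n-1)Qv\,\big(n+(\theta-1)QP\big)/q$, the constant term is
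$$
-\frac{B^2}{n-1}-nva=-\frac{(n-1)Q^2v^2}{q^2}\Big(\big(n+(\theta-1)QP\big)^2-nq\Big)=-GP^2 .
$$
Finally, the polynomial vanishes at $p=P$. Indeed, this is \eqref{evolution} for the level sets of $t$ in the model, which are umbilic and on which $\nabla^\top V=0$, $p=P$ and $Y=B$. These three facts determine the polynomial.
\end{proof}

With the choice \eqref{choice}, the metric $\omega^2g$ is continuous and complete on $\Omega$, and it is smooth where $V<1$. Let $d_\eps$ be the distance to $S_\eps$ in $(\Omega_\eps,\omega^2g)$, and put
$$
\ell_\eps=\min\{d_\eps(x):V(x)=1\}.
$$
Below, $c$ and $C$ denote positive constants which do not depend on the small parameters.

\begin{proposition}\label{comparison}
Suppose that $\mu\le\bar\mu(r)$. Let $x\in\Omega_\eps$ satisfy $0<d_\eps(x)<\ell_\eps$, and let $\phi$ be a smooth function such that $d_\eps-\phi$ has a local minimum at $x$. Then, at $x$,
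$$
|\nabla\phi|=\omega,\qquad L\phi\le\omega B+C\eps .
$$
\end{proposition}

\begin{proof}
Let $\Gamma$ be a minimizing geodesic of $\omega^2g$ from $S_\eps$ to $x$, with arc length $\sigma$ in that metric. It is normal to $S_\eps$ and stays in $\{V<1\}$. We first check that
\begin{equation}\label{length}
\int_\Gamma V^2\,d\sigma\le C .
\end{equation}
In a fixed collar $\{\rho\le\rho_0\}$ we have $\omega=1/(\kappa\rho)+O(1)$. Hence
$$
\ell_\eps\le\frac1\kappa\log\frac1\eps+C,\qquad d_\eps\ge\frac1\kappa\log\frac{\min\{\rho,\rho_0\}}{\eps}-C\quad\text{on }\Omega_\eps .
$$
The second inequality gives $V\le C\eps e^{\kappa\sigma}$ along $\Gamma$. Since $\sigma<\ell_\eps$, the first one then gives \eqref{length}.

We next use Calabi's support functions \cite{Ca}. Given $\eta>0$, bend $S_\eps$ away from $\Omega_\eps$ near the foot point of $\Gamma$. Do this so that the tangent plane at that point is unchanged and $A$ increases there by $\eta\,\mathrm{Id}$. The new hypersurface has no focal point on the closed segment $\Gamma$. Its normal exponential map thus defines a smooth solution $d$ of $|\nabla d|=\omega$ near $\Gamma$, with $d\ge d_\eps$ near $x$ and $d(x)=d_\eps(x)$.

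Apply Lemma \ref{riccati} to $d$, and put $Z=Y-B$, so that $H=Z+B-ap$. Using $|A|^2\ge H^2/(n-1)$ and Lemma \ref{square}, we obtain
$$
\nu(Z)\le-G(p-P)^2-\frac{Z^2+2(B-ap)Z}{n-1}-\Big(a-\frac1V\Big)pZ .
$$
Since $\nu(\omega)=(a-1/V)p\,\omega$ and $d/d\sigma=\omega^{-1}\nu$, it follows that
$$
\frac{d}{d\sigma}(\omega Z)\le-\frac{2(B-ap)}{(n-1)\,\omega}\;\omega Z .
$$
The coefficient of $\omega Z$ on the right is bounded in absolute value by $CV^2$.

At the foot point, \eqref{initial} and \eqref{data} give, in the limit $\eta\to0$,
$$
\omega Z=\psi\Big(\frac HV-(n-1)Q+\frac aV(p-P)\Big)=\frac{\mu-\bar\mu(r)}{\kappa}+O(\eps)\le C\eps .
$$
By \eqref{length} and Gronwall's lemma, $\omega Z\le C\eps+o(1)$ at $x$ as $\eta\to0$. Finally, $d-\phi$ has a local minimum at $x$. So at that point $\nabla\phi=\nabla d$ and $L\phi\le Ld=\omega B+\omega Z$. Let $\eta\to0$.
\end{proof}

\section{Proofs of Theorems \ref{main}, \ref{uniqueness} and \ref{scalar}}

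We begin with Theorem \ref{scalar}. A horizon of a model triple has constant scalar curvature $(n-1)(n-2)/r_\alpha^2$, so equality holds for the models. If $\kappa\le1$, then $r_\alpha=1$ and the theorem is Proposition \ref{flux}. We therefore assume that
$$
\kappa>1,\qquad \mu\le\bar\mu(r),\qquad r=r_\alpha,
$$
and we must show that the triple is a model triple.

In the model, the distance to a level set of $t$ in the metric $\omega^2g$ is a function $D(v)$ with $D'=\omega/P$. We shall compare $d_\eps$ with $D(V)$. Note that, for any positive function $\Pi$ of $v$ and any $D$ with $D'=\omega/\Pi$,
\begin{equation}\label{LD}
L\big(D(V)\big)=\frac\omega\Pi\Big(-nV+\Big(a-\frac{\Pi'}{\Pi}\Big)|\nabla V|^2\Big).
\end{equation}

\medskip\noindent\emph{Step 1: a minimum point away from $\{V=0\}$ and $\{V=1\}$.}
Put $c_0=2+2\sup(|a|P+|B|)$. Since $1/P$ is integrable, we can choose a compact interval $I\subset(0,1)$ and a function $\chi$, continuous on $[0,1]$ and smooth on $[0,1)$, such that
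$$
|\chi|\le1,\qquad \chi(0)<0<\chi(1),\qquad \chi'=-\frac{c_0}{P}\ \text{ on }[0,1)\setminus I .
$$
For small $\delta>0$, the function $P_\delta=(P^2+\delta\chi)^{1/2}$ is positive on the whole of $[0,1]$. Take $\eps=\delta^2$, and define
$$
D_\delta(v)=\int_{1/2}^v\frac{\omega}{P_\delta},\qquad h_\delta=d_\eps-D_\delta(V)\quad\text{on }\Omega_\eps .
$$
Since $D_\delta(v)\to-\infty$ as $v\to0$, the function $h_\delta$ tends to $+\infty$ at the other horizons. It therefore attains its minimum at some point $x_\delta$. We claim that $V(x_\delta)\in I$ when $\delta$ is small.

First, $x_\delta\notin S_\eps$. Indeed, on $S_\eps$ we have $p=\kappa+O(\delta^2)$ and $P_\delta\le\kappa-c\delta$, so $\nu(h_\delta)=\omega(1-p/P_\delta)<0$.

Second, $d_\eps(x_\delta)<\ell_\eps$. To see this, choose $y$ with $V(y)=1$ and $d_\eps(y)=\ell_\eps$. On the set $\{d_\eps\ge\ell_\eps\}$ we have $h_\delta\ge\ell_\eps-D_\delta(1)=h_\delta(y)$. Now move back from $y$ by a small $g$-length $s$ along a shortest curve joining $S_\eps$ to $y$. Then $d_\eps$ decreases by at least $cs$. On the other hand, $D_\delta(V)$ changes by $O(s^2)$, because $\nabla V(y)=0$ and $D_\delta$ is Lipschitz near $1$. So $h_\delta(y)$ is not the minimum value.

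Proposition \ref{comparison} thus applies at $x_\delta$, with $\phi=D_\delta(V)$. It gives $|\nabla V|=P_\delta$ at that point. Using also \eqref{LD} and \eqref{odeP}, we get
\begin{align*}
C\delta^2\ge L\phi-\omega B&=-\frac{\omega}{P_\delta}\big(P_\delta P_\delta'+nV+BP_\delta-aP_\delta^2\big)\\
&=-\frac{\delta\,\omega}{P_\delta}\Big(\frac{\chi'}2-a\chi+\frac{B\chi}{P+P_\delta}\Big).
\end{align*}
If $V(x_\delta)\notin I$, then by the choice of $c_0$ the last expression is at least $\delta\omega/(PP_\delta)\ge c\delta$. This is impossible for small $\delta$, and the claim follows.

\medskip\noindent\emph{Step 2: the strong maximum principle.}
The functions $d_\eps-d_\eps(x_\delta)$ are uniformly Lipschitz on compact subsets of $\Omega$. Along a sequence $\delta\to0$, they converge locally uniformly to a function $d$ on $\Omega$, and $x_\delta\to x_0$ with $V(x_0)\in I$. Let $D(v)=\int_{1/2}^v\omega/P$. Then $h=d-D(V)$ attains its minimum over $\{0<V<1\}$ at $x_0$.

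Let $x$ be any point of $\{0<V<1\}$ with $h(x)=h(x_0)$. Since $\ell_\eps-D_\delta(1)\ge h_\delta(x_\delta)=h_\delta(x)+o(1)$, we have
$$
\ell_\eps-d_\eps(x)\ge D_\delta(1)-D_\delta(V(x))+o(1)\ge c .
$$
Hence $0<d_\eps<\ell_\eps$ on a fixed neighbourhood $U$ of $x$ for all small $\delta$ in the sequence. We take $U$ relatively compact in $\{0<V<1\}$. Strict local minima persist under uniform approximation, so Proposition \ref{comparison} passes to the limit. That is, wherever $d-\phi$ has a local minimum in $U$, with $\phi$ smooth, we have $|\nabla\phi|=\omega$ and $L\phi\le\omega B$.

Suppose that $\zeta$ is smooth and that $h-\zeta$ has a local minimum at a point of $U$. Take $\phi=\zeta+D(V)$. At that point, the equality $|\nabla\phi|=\omega$ gives
\begin{equation}\label{gradient}
\big||\nabla V|-P\big|\le\frac P\omega\,|\nabla\zeta| .
\end{equation}
By \eqref{LD} and \eqref{odeP},
$$
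L\big(D(V)\big)=\omega B+\frac\omega P\Big(a-\frac{P'}P\Big)\big(|\nabla V|^2-P^2\big).
$$
So the inequality $L\phi\le\omega B$ yields $\Delta\zeta\le C|\nabla\zeta|$, where $C$ depends only on $U$. In other words, $h$ is a viscosity supersolution of $\Delta h\le C|\nabla h|$ in $U$. Hopf's barrier proof of the strong maximum principle applies unchanged to such functions (cf.\ \cite{Ca}), and shows that $h$ is constant near $x$.

Consequently $h$ is constant on the component $\mathcal U$ of $\{0<V<1\}$ which contains $x_0$. Taking $\zeta=0$ in \eqref{gradient}, we obtain
\begin{equation}\label{equal}
|\nabla V|=P(V)\qquad\text{on }\mathcal U .
\end{equation}

\medskip\noindent\emph{Step 3: identification of the triple.}
By \eqref{equal}, the function $t=v^{-1}(V)$ has unit gradient on $\mathcal U$. Following $-\nabla t$ from $x_0$, we reach a horizon, and $d=D(V)+h(x_0)$ tends to $-\infty$ on the way. But $d$ is bounded below near each $\Sigma_\beta$ with $\beta\ne\alpha$. Indeed, in a fixed collar of $\Sigma_\beta$, the function $d_\eps$ is at least its minimum on the inner boundary of that collar. So the horizon reached is $\Sigma_\alpha$. It follows that $\mathcal U$ contains a collar $\{0<\rho<\rho_1\}$, on which $t=\rho$.

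In this collar, the equation $\Delta V=-nV$ shows that the level sets of $t$ have mean curvature $H=(n-1)QV$. Then \eqref{fermat} and \eqref{ode} give $|A|^2=H^2/(n-1)$, so $A=QV\,\mathrm{Id}=(\dot\varphi/\varphi)\,\mathrm{Id}$. Thus
\begin{equation}\label{warped}
g=dt^2+\varphi(t)^2g_F,\qquad V=v(t),
\end{equation}
where $F=\Sigma_\alpha$ and $g_F=r^{-2}g|_{\Sigma_\alpha}$. The functions $\varphi$ and $v$ are those of the model, so the tangential part of \eqref{static} reduces to $\Ric_F=(n-2)g_F$.

The metric $g$ and the function $V$ are real analytic in $\Omega$ \cite{MzH,C2}. Along a geodesic normal to $\Sigma_\alpha$, the function $V$ and the inner products of Jacobi fields are therefore analytic in $t$, as long as the geodesic stays in $\Omega$. Hence \eqref{warped} persists, for the pull-backs of $g$ and $V$ under the normal exponential map, until $v$ vanishes again at $t=t_1$. This map is thus a local isometry from the model $[0,t_1]\times F$ to $\overline\Omega$. It preserves the lapse and sends boundary to boundary, so it is a Riemannian covering.

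The covering maps $\{0\}\times F$ bijectively onto $\Sigma_\alpha$. It is therefore an isometry, unless it also maps $\{t_1\}\times F$ onto $\Sigma_\alpha$. In that case the two horizons of the model have the same surface gravity. Since $\K$ is injective, the model is then a Nariai triple. Its two horizons have equal volume, so the covering has degree two and its deck transformation exchanges them. In either case $(\Omega,g,V)$ is a model triple, and Theorem \ref{scalar} is proved.\qed

\medskip
We turn to Theorem \ref{main}. Let $\lambda$ be an eigenvalue of the Dirac operator of $\Sigma_\alpha$, and let $\lambda_0$ be the lowest eigenvalue of $-2\Delta_\alpha+R_\alpha$. For $n\ge4$, Hijazi's inequality \cite{Hi} states that $\lambda^2$ is at least $\frac{n-1}{4(n-2)}$ times the lowest eigenvalue of the conformal Laplacian $-\frac{4(n-2)}{n-3}\Delta_\alpha+R_\alpha$. That eigenvalue is at least $\lambda_0$, because $\frac{4(n-2)}{n-3}>2$. For $n=3$, B\"ar's inequality \cite{Ba1} states that $\lambda^2\ge2\pi\chi(\Sigma_\alpha)/|\Sigma_\alpha|$, where $\chi(\Sigma_\alpha)$ is the Euler characteristic. The right-hand side is half the mean value of $R_\alpha$, and this mean value is at least $\lambda_0$. In both cases, Theorem \ref{scalar} gives
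$$
\lambda^2\ \ge\ \frac{n-1}{4(n-2)}\,\lambda_0\ \ge\ \frac{(n-1)^2}{4r_\alpha^2},
$$
which is \eqref{dirac}.

If equality holds, then it holds in Theorem \ref{scalar}, and the triple is a model triple. On a horizon of a model triple, $R_\alpha$ is constant and our bound is Friedrich's inequality $\lambda^2\ge\frac{n-1}{4(n-2)}R_\alpha$. This inequality is attained exactly when there is a non-trivial real Killing spinor \cite{Fr}. Finally, if $|\lambda|=\frac{n-1}2$, then $r_\alpha=1$ and $\mu=-(n-1)$, so the triple is de Sitter by Proposition \ref{flux}. This proves Theorem \ref{main}.\qed

\medskip
For Theorem \ref{uniqueness} we use the main theorem of \cite{Ba2}. It says that a closed connected spin $(n-1)$-manifold which admits a $1$-Lipschitz map of non-zero degree onto the round sphere of radius $r$ has a Dirac eigenvalue with $|\lambda|\le\frac{n-1}{2r}$. Moreover, the inequality can be taken strict unless the manifold is isometric to that sphere. Together with \eqref{dirac}, this gives $r\le r_\alpha$. If $r=r_\alpha$, then $\Sigma_\alpha$ is a round sphere and equality holds in the first inequality of \eqref{dirac}. So the triple is a model triple with fibre $\mathbb S^{n-1}$. For the last assertion, apply this to the identity map with $r=1$. We get $r_\alpha=1$ and $|\lambda|=\frac{n-1}{2}$, and Theorem \ref{main} shows that the triple is de Sitter.\qed

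\end{document}
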